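\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\newcommand{\Mp}{M_{\rm Pl}}
\newcommand{\MG}{M_{\rm GW}^{2}}
\newcommand{\HH}{\mathcal{H}}

\title{\boldmath A Flat and Linearly Stable Self-Accelerating Universe in
Brane-Chern-Simons Massive Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The known self-accelerating solution of Brane-Chern-Simons massive
gravity requires an open Universe, and three of the five graviton polarizations
have no kinetic term on it. We remove both restrictions without changing the
action or the Minkowski reference metric. We construct a spatially flat,
homogeneous solution with exactly the $\Lambda$CDM expansion history. All five
polarizations are dynamical on it, and we derive their dispersion relations. We
prove that the linearized Cauchy problem, with radiation and dust included, is
well posed from an arbitrarily early initial time. We also prove that
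perturbations of every wavelength stay bounded for all future time, while the
perturbed stress of the mass term decays. The results hold on an open set of
parameters and include dRGT massive gravity as a special case. They concern the
classical linear theory: the quadratic Hamiltonian remains unbounded below.}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}\label{sec:1}

The expansion of the Universe is accelerating \cite{Riess,Perlmutter}. A
cosmological constant describes this well, but the effect may instead come from a
change of gravity at large distances \cite{Clifton}. Giving the graviton a mass is
among the most direct changes of this kind.

The linear theory of a massive graviton is due to Fierz and Pauli \cite{FP}. Its
massless limit is discontinuous \cite{vDV,Zakharov}, and the nonlinear terms that
can restore continuity \cite{Vainshtein} generically introduce the Boulware-Deser
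ghost \cite{BD}. The potential of de Rham, Gabadadze and Tolley (dRGT) avoids this
sixth mode \cite{dRGT,HR}. With a Minkowski reference metric, however, it allows no
expanding flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) solution whose
Stueckelberg sector is homogeneous and isotropic \cite{DAmico}. An open
self-accelerating solution exists \cite{GLM1}, but only two polarizations have
kinetic terms on it \cite{GLM2}. Stable cosmologies have therefore mostly been
sought by changing the reference metric \cite{GLM3,DGLM} or the mass term
\cite{dRFT}.

Another possibility is to give the Stueckelberg fields less symmetry than the
physical metric. Spherically symmetric solutions of this type were found in
\cite{KNT,DAmico,GHW}. Their perturbations can have kinetic terms
\cite{KNKT,MH}, but the Hamiltonian is then unbounded below \cite{KNKT}. Their
characteristics are typically spacelike, and the analysis of \cite{MHM} found no
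ordinary Cauchy problem. The flat cosmologies classified in \cite{HLTZ}, which have
an isotropic square-root tensor, are strongly coupled. Well-posedness has been
established for the minimal model near Minkowski space \cite{KW}.

The work closest to ours is that of Mazuet, Mukohyama and Volkov \cite{MMV}. They
found vacuum de Sitter solutions with an anisotropic reference metric and showed
that axisymmetric Bianchi~V perturbations of them decay. They left open whether
these solutions have strongly coupled modes, and whether they are stable against
general perturbations.

Kazempour and Akbarieh \cite{KA} added the dRGT potential to the four-dimensional
Brane-Chern-Simons action \cite{GLS}. They obtained an open self-accelerating
solution and studied its tensor perturbations. They described the solution as free
of strong coupling, but we will see that it has the degeneracy found in
\cite{GLM2}.

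In this paper we show that the same theory has a spatially flat solution with the
same effective cosmological constant and without that degeneracy. We then treat all
of its linear perturbations, with no restriction on symmetry or wavelength. To our
knowledge, this is the first self-accelerating solution with a Minkowski reference
metric for which five dynamical polarizations, a well-posed linear Cauchy problem
and future linear stability have been established. In vacuum our background is
locally that of \cite{MMV}, so we also answer their questions at the linear level,
in the flat chart, for an interval of their parameter.

Section~\ref{sec:2} gives the field equations and the flat solution.
Section~\ref{sec:3} derives the dispersion relations and proves the two main
estimates, (\ref{wellposed}) and (\ref{stable}). Section~\ref{sec:4} summarizes the
results and their limits.

\section{Brane-Chern-Simons Massive Gravity}\label{sec:2}

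The action of \cite{KA} is
\begin{equation}\label{action}
S=\frac{\Mp^{2}}{2}\int d^{4}x\sqrt{-g}\,\Big[FR-2\kappa V(\varphi)
+2m_g^{2}U(\mathcal K)\Big]+S_m,\qquad F=1+\varepsilon V(\varphi),
\end{equation}
where $\varepsilon$ and $\kappa$ are constants and $S_m$ describes minimally coupled
matter. The graviton potential is
\begin{equation}
U=U_2+\alpha_3U_3+\alpha_4U_4,\qquad \mathcal K=1-\gamma,\qquad
\gamma=\sqrt{g^{-1}f},\qquad
f_{\mu\nu}=\eta_{cd}\,\partial_\mu\phi^c\partial_\nu\phi^d .
\end{equation}
Here $U_j$ is the $j$th elementary symmetric polynomial in the eigenvalues of its
argument, with $U_0=1$. We use the principal square root.

\subsection{Background Equations of Motion}

Varying the metric and $\varphi$ gives
\begin{align}
FG_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)F+\kappa Vg_{\mu\nu}
&=\Mp^{-2}T_{\mu\nu}+m_g^2\,\mathcal X_{\mu\nu},\label{einstein}\\
V_{,\varphi}\,(\varepsilon R-2\kappa)&=0,\label{scalar}
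\end{align}
where $\mathcal X^{\mu\nu}=(2/\sqrt{-g})\,\delta\!\int\!\sqrt{-g}\,U/\delta g_{\mu\nu}$.
When $\partial_\mu\phi^c$ is invertible, the Stueckelberg equations are equivalent
to $\nabla^\mu\mathcal X_{\mu\nu}=0$.

Equation (\ref{scalar}), which was not imposed in \cite{KA}, has two branches. On
the first, $R=2\kappa/\varepsilon$. A flat Universe then has
$H^2=\kappa/(6\varepsilon)+{\rm const}/a^4$ whatever it contains, so there is no
matter era. A $\Lambda$CDM history requires the second branch, on which
\begin{equation}\label{branch}
\varphi=\varphi_0,\qquad V_{,\varphi}(\varphi_0)=0,\qquad
F_0=1+\varepsilon V(\varphi_0)>0 .
\end{equation}
The dRGT theory is the special case $V(\varphi_0)=0$.

It is convenient to expand the potential about a constant $\varpi>0$. Put
$Y=1-\varpi$ and $Q=\gamma-\varpi$, so that $\mathcal K=Y-Q$. Then
\begin{equation}
U=\sum_{j=0}^4(-1)^jb_j\,U_j(Q),\qquad
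\det\gamma=\sum_{j=0}^4\varpi^{4-j}U_j(Q),
\end{equation}
with
\begin{gather}
b_0=6Y^2+4\alpha_3Y^3+\alpha_4Y^4,\qquad b_1=3Y+3\alpha_3Y^2+\alpha_4Y^3,\nonumber\\
b_2=1+2\alpha_3Y+\alpha_4Y^2,\qquad b_3=\alpha_3+\alpha_4Y,\qquad b_4=\alpha_4 .
\end{gather}
Subtracting $b_2\varpi^{-2}\det\gamma$ from $U$ removes $U_2(Q)$. It also removes
$U_1(Q)$ if
\begin{equation}
b_1+\varpi b_2=1+2(1+\alpha_3)Y+(\alpha_3+\alpha_4)Y^2=0 .
\end{equation}
The roots are those of \cite{GLM1,KA},
\begin{equation}
\varpi_\pm=1+\frac{1}{1+\alpha_3\mp\sqrt\Delta},\qquad
\Delta=1+\alpha_3+\alpha_3^2-\alpha_4 .
\end{equation}
At these roots $b_2+\varpi b_3=1+\alpha_3+(\alpha_3+\alpha_4)Y=\mp\sqrt\Delta$. We
obtain the exact identity
\begin{equation}\label{identity}
U=-\Lambda_\pm+\frac{b_2}{\varpi^2}\det\gamma\pm\frac{\sqrt\Delta}{\varpi}\,U_3(Q)
+\Big(\alpha_4-\frac{b_2}{\varpi^2}\Big)U_4(Q),
\end{equation}
where $\Lambda_\pm=\varpi^2b_2-b_0=-Y[2+(1+\alpha_3)Y]$ is the constant of
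\cite{GLM1,KA}.

The term $\sqrt{-g}\det\gamma=|\det\partial\phi|$ is a total derivative and does not
contain $g_{\mu\nu}$. If $Q$ has rank one, then $U_3(Q)$ and $U_4(Q)$ vanish together
with their first derivatives. Hence
\begin{equation}\label{rankone}
{\rm rank}\,Q=1\quad\Longrightarrow\quad\mathcal X_{\mu\nu}=-\Lambda_\pm g_{\mu\nu},
\end{equation}
and the Stueckelberg equations hold. This mechanism is familiar from the
spherically symmetric solutions \cite{GHW} and from the Gordon and Kerr-Schild
ans\"atze \cite{BMV}.

\subsection{Self-Accelerating Background Solutions}

Take any expanding flat FLRW metric,
\begin{equation}
ds^2=-dt^2+a^2(dx^2+dy^2+dz^2),\qquad H=\dot a/a>0 .
\end{equation}
Choose a constant length $\ell>0$ and define
\begin{equation}
v=\ell H,\qquad W=\int^t\frac{1+v^2}{\dot a}\,dt-2\ell x .
\end{equation}
Our Stueckelberg fields are
\begin{equation}\label{solution}
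\phi^0+\phi^1=\varpi a,\quad
\phi^0-\phi^1=\varpi\big[W+a(y^2+z^2)\big],\quad
\phi^2=\varpi ay,\quad \phi^3=\varpi az .
\end{equation}
Substitution gives
\begin{equation}\label{fmetric}
\varpi^{-2}f=-da\,dW+a^2(dy^2+dz^2)=g-\theta\otimes\theta,\qquad
\theta=a\,dx-v\,dt .
\end{equation}
Since $\theta^\mu\theta_\mu=1-v^2$, the square root is
\begin{equation}
\gamma^\mu{}_\nu=\varpi\Big(\delta^\mu_\nu-\frac{\theta^\mu\theta_\nu}{1+v}\Big).
\end{equation}
Its eigenvalues $\varpi(1,1,1,v)$ are positive at all times, so there is no
determinant singularity. Moreover $Q$ has rank one, and (\ref{rankone}) applies on
both branches of (\ref{scalar}). On the branch (\ref{branch}) the remaining
equations are those of general relativity,
\begin{equation}\label{friedmann}
3H^2=\Lambda+\frac{\rho_m}{F_0\Mp^2},\qquad
\Lambda=\frac{m_g^2\Lambda_\pm+\kappa V(\varphi_0)}{F_0}.
\end{equation}

Thus (\ref{solution}) is an exact flat self-accelerating solution for arbitrary
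homogeneous and isotropic matter. Both metrics are invariant under spatial
translations and under rotations about the $x$ axis. The obstruction of
\cite{DAmico} is avoided because $f$ is not isotropic.

In vacuum, take the de Sitter embedding coordinates of \cite{MMV} to be
$x^0-x^3=a$, $x^1=ay$, $x^2=az$ and $x^4=-ax$. Their Eqs.~(5.27) and (5.28) then give
(\ref{fmetric}), with their parameter $q^2$ equal to $\ell H$. Equation
(\ref{solution}) extends that solution to a flat Universe with matter.

\section{Perturbation Analysis}\label{sec:3}

From now on we work on the branch (\ref{branch}) with $\varpi=\varpi_-$, and we
assume
\begin{equation}\label{parameters}
m_g^2>0,\qquad\Delta>0,\qquad\varpi_->0,\qquad\Lambda=3H_\infty^2>0 .
\end{equation}
These conditions hold, for example, whenever $m_g^2>0$, $\Delta>0$,
$1+\alpha_3+\sqrt\Delta>0$ and $\kappa V(\varphi_0)\ge0$. In that case $Y<0$ and
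$\Lambda_-=-Y(1-\sqrt\Delta\,Y)>0$. This region contains $\alpha_3=\alpha_4=0$, where
$\varpi_-=3/2$ and $\Lambda_-=3/4$.

Matter consists of finitely many noninteracting perfect fluids with $p=w\rho$,
$\rho>0$ and constant $0\le w\le1/3$. Vacuum is also allowed. We fix any initial time
$t_i$ after the big bang, write $H_i=H(t_i)$, and choose the integration constant so
that
\begin{equation}\label{ell}
0<\ell<H_\infty/H_i^2 .
\end{equation}
For $t\ge t_i$ we have $H_\infty\le H\le H_i$ and
$R=12H^2+6\dot H\ge12H_\infty^2$. Therefore $v\le\ell H_i<1$. Define
\begin{equation}\label{speed}
\Gamma=(1-v^2)^{-1/2},\qquad\HH=\Gamma H,\qquad
c^2=1+\frac{\Gamma^2\dot H}{2H^2}=\Gamma^2\Big(\frac{R}{12H^2}-v^2\Big).
\end{equation}
It follows that $1\ge c^2\ge H_\infty^2/H_i^2-\ell^2H_i^2>0$.

\subsection{Quadratic Action}

Since $\theta=a\,d(x+\ell/a)$, the kernel of $\theta$ is tangent to the timelike
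hypersurfaces $x+\ell/a={\rm const}$, which we call leaves. An adapted orthonormal
frame is
\begin{equation}
e_0=\Gamma\big(\partial_t+v\,a^{-1}\partial_x\big),\qquad e_A=a^{-1}\partial_A,\qquad
n=\Gamma\big(a^{-1}\partial_x+v\,\partial_t\big),
\end{equation}
where $A=y,z$ and $n$ is normal to the leaves. Indices $I,J=0,y,z$ refer to this
frame. Indices $t$ and $i,j$ refer to the comoving orthonormal frame. A prime denotes
the derivative along $e_0$.

Each leaf is a flat $(2+1)$-dimensional FLRW space with Hubble rate $a'/a=\HH$. The
lapse between leaves is $N=\Gamma a$. Their extrinsic curvature is diagonal,
\begin{equation}\label{K}
K_{AB}=v\HH\,\delta_{AB},\qquad
K_{00}=-\frac1a\frac{d(a\Gamma v)}{dt}=-(2c^2-1)\,v\HH .
\end{equation}

Write $\delta g_{\mu\nu}=h_{\mu\nu}$ and $\delta\phi^c=\xi^\mu\partial_\mu\phi^c$, so
that $\delta f=\mathcal L_\xi f$. The perturbation $\delta\varphi$ obeys
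$V_{,\varphi\varphi}(\varepsilon R-2\kappa)\delta\varphi=0$ and appears in no other
linear equation, so we omit it.

The tensor $\mathcal L_\xi(\theta\otimes\theta)$ vanishes when restricted to a leaf.
The leaf block of $\gamma\,\delta Q+\delta Q\,\gamma=\delta(g^{-1}f)$ therefore gives
\begin{equation}
\delta Q_{IJ}=-\frac{\varpi}{2}\chi_{IJ},\qquad\chi_{IJ}=(h-\mathcal L_\xi g)_{IJ},
\end{equation}
and $\chi_{IJ}$ is gauge invariant. The only nonzero background component of $Q$ is
$Q^n{}_n=\varpi(v-1)$. To second order, $U_4(Q)$ vanishes and $U_3(Q)$ equals
$\varpi(v-1)U_2(\delta Q^I{}_J)$. With $\chi=\chi^I{}_I$, the identity
(\ref{identity}) yields
\begin{equation}\label{quadratic}
S^{(2)}=S^{(2)}_{\rm GR}-\frac{F_0\Mp^2}{8}\int d^4x\sqrt{-g}\;\MG
\big(\chi_{IJ}\chi^{IJ}-\chi^2\big),
\end{equation}
where $S^{(2)}_{\rm GR}$ includes $\Lambda$ and matter, and
\begin{equation}\label{mass}
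\MG=\frac{m_g^2\varpi^2\sqrt\Delta}{F_0}\,(1-\ell H)>0 .
\end{equation}
The whole effect of the graviton mass is a Fierz-Pauli term on the leaves. A covariant
quadratic action for spherically symmetric backgrounds was derived in \cite{MH}.

The same computation applies to the open solution of \cite{KA}. There $v$ is replaced
by $aH/\sqrt{|K|}$, with $K$ the spatial curvature, and the leaves are the slices of
constant $t$. The tensor $\chi_{IJ}$ then contains no time derivative of $\xi^\mu$,
which is the degeneracy of \cite{GLM2}. Our leaves are timelike, and this is why the
degeneracy disappears.

The linearized equations are
\begin{equation}\label{linear}
\delta\Big(G_{\mu\nu}+\Lambda g_{\mu\nu}-\frac{T_{\mu\nu}}{F_0\Mp^2}\Big)
=-\frac12\Pi_{\mu\nu},\qquad\nabla^\mu\Pi_{\mu\nu}=0,
\end{equation}
with $\Pi_{IJ}=\MG(\chi_{IJ}-\chi\,\eta_{IJ})$ and $\Pi_{n\mu}=0$. If $D_I$ is the
covariant derivative on a leaf, the conservation law splits into
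\begin{equation}\label{split}
K_{IJ}\Pi^{IJ}=0,\qquad D_I(N\Pi^{IJ})=0 .
\end{equation}

\subsection{Degrees of Freedom and Dispersion Relations}

Decompose $\xi=\xi^0e_0+\zeta_A\partial_A+\xi^nn$ and put
$\sigma=2\HH(\xi^0+v\xi^n)$. From
$(\mathcal L_\xi g)_{IJ}=2D_{(I}\xi_{J)}+2\xi^nK_{IJ}$ we find
\begin{align}
\chi_{00}&=h_{00}+2{\xi^0}'+(2c^2-1)(\sigma-2\HH\xi^0),\nonumber\\
\pi_A\equiv\chi_{0A}&=h_{0A}-a\zeta_A'+a^{-1}\partial_A\xi^0,\label{chi}\\
\chi_{AB}&=h_{AB}-2\partial_{(A}\zeta_{B)}-\sigma\delta_{AB}.\nonumber
\end{align}
Let $s=\chi_{AA}$. Then $\Pi_{00}=\MG s$ and $\Pi_{AA}=\MG(2\chi_{00}-s)$. By
(\ref{K}), the first equation in (\ref{split}) reduces to $\chi_{00}=c^2s$. The
Stueckelberg equations are thus equivalent to
\begin{align}
2{\xi^0}'&=c^2s-h_{00}-(2c^2-1)(\sigma-2\HH\xi^0),\label{e1}\\
a\zeta_A'&=h_{0A}-\pi_A+a^{-1}\partial_A\xi^0,\label{e2}\\
s'+d_1s&=a^{-1}\partial_A\pi_A,\label{e3}\\
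\pi_A'+d_2\pi_A&=a^{-1}\partial_B\big[\chi_{AB}-(1-c^2)s\,\delta_{AB}\big].\label{e4}
\end{align}
Here $\sigma$, and hence $\xi^n$, is determined by
\begin{equation}\label{sigma}
2\sigma=h_{AA}-2\partial_A\zeta_A-s,
\end{equation}
and the friction coefficients are
\begin{equation}
d_2=4\HH+\big[\ln(\Gamma\MG)\big]',\qquad d_1=d_2-2(1-c^2)\HH .
\end{equation}

Equations (\ref{e1})--(\ref{e4}) can be solved for the time derivatives of the six
variables $(\xi^0,\zeta_A,s,\pi_A)$, and they put no constraint on their initial
values. They describe three degrees of freedom. The constraints and gauge freedom of
(\ref{linear}) leave the usual two in the metric. All five polarizations are therefore
present at linear order.

By axial symmetry we may take a Fourier mode proportional to $e^{i(k_xx+k_\perp y)}$.
Write $k^2=k_x^2+k_\perp^2$ and $P=k_\perp/a$, so that $P'=-\HH P$. On a mode amplitude
the prime acts as $\Gamma(\partial_t+ivk_x/a)$. Using (\ref{chi}) and
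(\ref{e2})--(\ref{e4}), we obtain two pairs of equations:
\begin{align}
\pi_z'+d_2\pi_z&=iP\chi_{yz},&\chi_{yz}'&=iP\pi_z+h_{yz}'-iPh_{0z},\label{odd}\\
s'+d_1s&=iP\pi_y,&\pi_y'+d_2\pi_y&=iP(c^2s+\sigma-h_{zz}).\label{even}
\end{align}

The remaining mode is $\sigma$. Differentiating (\ref{sigma}) once gives
\begin{equation}\label{sigmaprime}
2\sigma'=\mathcal C+iP\pi_y+d_1s+2P^2\xi^0,\qquad\mathcal C=h_{AA}'-2iPh_{0y}.
\end{equation}
The derivatives of the last three terms are
\begin{align}
(iP\pi_y)'&=-(\HH+d_2)\,iP\pi_y-P^2(c^2s+\sigma-h_{zz}),\nonumber\\
(d_1s)'&=d_1\,iP\pi_y+(d_1'-d_1^2)s,\\
(2P^2\xi^0)'&=(2c^2-3)\HH\,(2P^2\xi^0)+P^2\big[c^2s-h_{00}-(2c^2-1)\sigma\big].\nonumber
\end{align}
In their sum the terms $P^2s$ cancel. Also $d_1-d_2-\HH=(2c^2-3)\HH$, so $\pi_y$ and
$\xi^0$ occur only in the combination that appears in (\ref{sigmaprime}). Eliminating
this combination gives
\begin{equation}\label{sigmawave}
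\sigma''+(3-2c^2)\HH\sigma'+c^2P^2\sigma
=\tfrac12\Big[\mathcal R+(3-2c^2)\HH(\mathcal C+d_1s)+(d_1'-d_1^2)s\Big],
\end{equation}
where $\mathcal R=\mathcal C'+P^2(h_{zz}-h_{00})$.

The source $\mathcal R$ contains second derivatives of the metric, which could spoil
the evolution. These derivatives are
\begin{equation}
h_{AA}''-2iPh_{0y}'+P^2(h_{zz}-h_{00}),
\end{equation}
and this is the principal part of $D^ID^Jh_{IJ}-D^ID_Ih^J{}_J$, the linearized Ricci
scalar of a leaf. By the Gauss equation it is also the principal part of
$-2\delta G_{nn}$. Since $\Pi_{nn}=0$, the $nn$ component of (\ref{linear}) removes it:
\begin{equation}\label{gauss}
|\mathcal R|\le C\Big(|\dot h|+(1+k/a)|h|+|\delta T|\Big).
\end{equation}
Here and below $C$ and the constants implicit in $O(\cdot)$ may depend on the
background, but not on $\mathbf k$ or on $t\ge t_i$. This is possible because all
background coefficients and their derivatives are bounded, while $v$, $1-v$ and $c$
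are bounded away from zero. We use units with $H_\infty=1$ in the estimates and set
$a(t_i)=1$.

The next subsection shows that all couplings between the metric, (\ref{odd}),
(\ref{even}) and (\ref{sigmawave}) are of lower order. Their principal parts give the
short-wavelength dispersion relations
\begin{align}
\omega^2&=\frac{k^2}{a^2}&&\text{(two polarizations)},\nonumber\\
\Big(\omega-\frac{vk_x}{a}\Big)^2&=(1-v^2)\frac{k_\perp^2}{a^2}
&&\text{(one polarization)},\label{dispersion}\\
\Big(\omega-\frac{vk_x}{a}\Big)^2&=\Big(\frac{R}{12H^2}-v^2\Big)\frac{k_\perp^2}{a^2}
&&\text{(two polarizations)}.\nonumber
\end{align}
All these frequencies are real. The first three polarizations have unit group speed.
The last two have squared group speed $R/(12H^2)=(1-3w_{\rm tot})/4\le1$, where
$w_{\rm tot}$ includes the cosmological constant. For $k_\perp=0$ the trace-free part
of $h_{AB}$ decouples and satisfies exactly
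\begin{equation}
\ddot h_{AB}^{\rm TF}+3H\dot h_{AB}^{\rm TF}
+\Big(\frac{k^2}{a^2}+\MG\Big)h_{AB}^{\rm TF}=0 .
\end{equation}
The squared mass (\ref{mass}) is positive and tends to a constant. On the open
solution with the same root $\varpi_-$, it is negative and diverges like $a$.

\subsection{Well-Posedness}

We impose the harmonic gauge $\nabla^\mu(h_{\mu\nu}-\frac12g_{\mu\nu}h^\rho{}_\rho)=0$.
Every component of $h$ then satisfies
\begin{equation}\label{wave}
\ddot h+\frac{k^2}{a^2}h=O\big(|\dot h|+(1+k/a)|h|+|\delta T|+|\Pi|\big).
\end{equation}
For each fluid, let $\delta$ be the density contrast and $u_i$ the perturbation of the
covariant velocity. They obey
\begin{equation}\label{fluid}
\dot\delta+(1+w)\Big[\frac{ik_j}{a}(u_j-h_{tj})+\frac12\dot h_{jj}\Big]=0,\qquad
\dot u_j+(1-3w)Hu_j+\frac{w}{1+w}\frac{ik_j}{a}\delta=\frac{ik_j}{2a}h_{tt}.
\end{equation}
For each $\mathbf k$, Eqs.~(\ref{e1})--(\ref{e4}), (\ref{wave}) and (\ref{fluid}) form
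a regular linear system of ordinary differential equations. It has a unique solution
for all $t\ge t_i$. The sources are conserved, so the Bianchi identity propagates the
gauge condition when the data satisfy it and the linearized Einstein constraints. For
such data we obtain a solution of (\ref{linear}), and (\ref{gauss}) is valid.

It remains to bound the solution uniformly in $\mathbf k$. We use the positive
quadratic form
\begin{align}
E={}&|\dot h|^2+\Big(1+\frac{k^2}{a^2}\Big)|h|^2+\sum_{\rm fluids}E_w
+|\pi_z|^2+|\chi_{yz}|^2+c^2|s|^2+|\pi_y|^2\nonumber\\
&+|\sigma'|^2+(1+c^2P^2)|\sigma|^2+|\xi^0|^2+|a\zeta|^2 .\label{energy}
\end{align}
For $w>0$ we take $E_w=w|\delta|^2+(1+w)^2|u|^2$. For dust we take
$E_0=|\delta|^2+|u|^2+|\vartheta|^2$, with
$\vartheta=ik_ju_j/a-\frac12\dot h_{tt}$. The form $E$ controls all the evolved
variables, and it is at most $C(1+k/a)^4$ times the sum of their squares.

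We now differentiate $E$ term by term. For any amplitude $X$ we have
$\partial_t|X|^2=2\Gamma^{-1}{\rm Re}(\bar XX')$, so the drift $vk_x/a$ never
contributes.

\begin{enumerate}
\item Since $\chi_{zz}=h_{zz}-\sigma$ and $\chi_{yy}=s-\chi_{zz}$, we have
$\Pi=O(\sqrt E)$. Also $\delta T=O(\sqrt E)$. By (\ref{wave}) the metric terms have
derivative $O(E)$.

\item For $w>0$ the gradient terms of (\ref{fluid}) cancel in $\dot E_w$, and the
metric sources are $O(\sqrt E)$. For dust,
$\dot\vartheta=-2iHk_ju_j/a-\frac12(\ddot h_{tt}+k^2h_{tt}/a^2)$, which is
$O(\sqrt E)$ by (\ref{wave}). The same bound holds for $\dot\delta$ and $\dot u$.

\item The terms that link the two members of (\ref{odd}) cancel in the derivative of
$|\pi_z|^2+|\chi_{yz}|^2$. Those of (\ref{even}) cancel in the derivative of
$c^2|s|^2+|\pi_y|^2$. The remaining sources, including $P\sigma$ and $Ph_{zz}$, are
$O(\sqrt E)$.

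\item By (\ref{gauss}), the right side of (\ref{sigmawave}) is $O(\sqrt E)$. The terms
in $\sigma$ therefore have derivative $O(E)$.

\item Equation (\ref{e1}) gives ${\xi^0}'=O(\sqrt E)$. Equation (\ref{e2}) gives the
same bound for $(a\zeta)'$ provided $P\xi^0=O(\sqrt E)$. This is immediate for
$P\le1$. For $P>1$ it follows on dividing (\ref{sigmaprime}) by $P$.
\end{enumerate}

Adding these bounds gives $\dot E\le CE$. Hence
\begin{equation}\label{wellposed}
E(t,\mathbf k)\le e^{C(t-t_i)}E(t_i,\mathbf k)
\qquad\text{for all }\mathbf k\text{ and all }t\ge t_i .
\end{equation}
Multiplying by any power of $1+k^2$ and integrating over $\mathbf k$ proves that the
linearized Cauchy problem is well posed in the corresponding Sobolev norms. In
particular there is no gradient instability.

\subsection{Late-Time Stability}

Estimate (\ref{wellposed}) still allows exponential growth in time, which we now
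exclude. Let $a_*=\max(1,k)$, and define the time of horizon exit by $a(t_*)=a_*$.
Since $H\ge1$, we have $t_*-t_i\le\ln a_*$. Therefore
\begin{equation}\label{inside}
E(t)\le(1+k)^CE(t_i)\qquad\text{for }t_i\le t\le t_* .
\end{equation}
On this interval $\xi^\mu$ and its first derivatives, and hence $\delta f$, are
$O((1+k)^2\sqrt E)$.

For $t\ge t_*$ we pass to the synchronous gauge $h_{t\mu}=0$, using a gauge parameter
that vanishes at $t_*$. Let $\beta=a_*/a$, and let $\psi_{AB}$ be the trace-free part
of $\chi_{AB}$. We collect the variables as $Z=(Z_1,Z_2)$, with
\begin{equation}
Z_1=(s,\ \pi_A,\ \psi_{AB},\ \dot h_{ij}),\qquad
Z_2=(h_{ij},\ a_*\zeta_A,\ \beta\xi^0,\ \delta,\ u_i).
\end{equation}
Because $k\le a_*$, we have $|Z(t_*)|=O(\sqrt{E(t_*)})$, and (\ref{sigma}) gives
$\sigma=O(|Z|)$. We also have $k/a\le\beta$. Every background coefficient differs from
its de Sitter value by $O(a^{-3})$, which is $O(\beta)$.

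Write $\simeq$ for equality up to $O(\beta|Z|)$. Equation (\ref{e1}) gives
$\dot\xi^0=(2c^2-1)H\xi^0+O(|Z|)$, and $1-c^2=O(\beta)$. Together with
(\ref{e2})--(\ref{e4}), this yields
\begin{equation}\label{late1}
\frac{d(\beta\xi^0)}{dt}\simeq0,\qquad a_*\dot\zeta_A\simeq0,\qquad
\dot s\simeq-4s,\qquad\dot\pi_A\simeq-4\pi_A,\qquad
\dot\psi_{AB}\simeq\dot h^{\rm TF}_{AB}.
\end{equation}
The spatial components of the trace-reversed Einstein equation, and the fluid
equations, become
\begin{gather}
\ddot h_{ij}\simeq-3\dot h_{ij}-\dot h_{ll}\,\delta_{ij}-M_\infty^2\psi_{ij}
+L_{ij}(s,\pi),\label{late2}\\
\dot\delta\simeq-\tfrac12(1+w)\dot h_{ll},\qquad\dot u_i\simeq-(1-3w)u_i .\label{late3}
\end{gather}
Here $M_\infty^2>0$ is the limit of $\MG$, the tensor $\psi_{ij}$ is $\psi_{AB}$
extended by zero, and $L_{ij}$ is linear with constant coefficients.

The system therefore has the form
\begin{equation}
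\dot Z=\mathsf AZ+O(\beta|Z|),\qquad
\mathsf A=\begin{pmatrix}\mathsf A_1&0\\ \mathsf B&\mathsf A_2\end{pmatrix},
\end{equation}
with $\mathsf A$ constant and independent of $k$. The matrix $\mathsf A_2$ is diagonal
with nonpositive entries. The matrix $\mathsf A_1$ is block triangular, with
eigenvalues
\begin{equation}
-3,\qquad-4,\qquad-6,\qquad-\tfrac32\pm\sqrt{\tfrac94-M_\infty^2}\,.
\end{equation}
All of them have negative real part, so $e^{\mathsf At}$ is bounded for $t\ge0$. Since
$\int_{t_*}^\infty\beta\,dt\le1$, Gronwall's inequality gives
$|Z(t)|\le C|Z(t_*)|$.

Choose $0<\lambda<1$ smaller than the decay rate of $e^{\mathsf A_1t}$. Variation of
constants in the equation for $Z_1$, together with
$e^{t-t_*}\le a/a_*\le Ce^{t-t_*}$, gives
$|Z_1|\le C\beta^\lambda|Z(t_*)|$. The stress satisfies $\Pi=O(|Z_1|)$, so it decays at
this rate.

Finally we check that the reference metric also stays close to its background. The
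vector $\xi$ changes the functions in (\ref{fmetric}) by
\begin{equation}
\delta a=\frac{a\sigma}{2},\qquad
\delta W=\frac{2\beta\xi^0}{a_*\HH}-\frac{\sigma}{2a\HH^2},\qquad
(\delta y,\delta z)=(\zeta_y,\zeta_z).
\end{equation}
In the orthonormal frame $da=O(a)$ and $dW=O(1/a)$. By (\ref{sigma}) and
(\ref{late1}), the one-forms $a^{-1}d(\delta a)$, $a\,d(\delta W)$ and $a\,d\zeta_A$
are all $O(|Z|)$. Varying the first expression in (\ref{fmetric}) then gives
$\delta f=O(|Z|)$.

Combining these bounds with (\ref{inside}) proves our main estimate. \emph{Under the
assumptions stated at the beginning of this section, there are positive constants $C$,
$m$ and $\lambda$ such that every solution of the linearized equations satisfies}
\begin{equation}\label{stable}
|h|+|\delta f|+\sum_{\rm fluids}\big(|\delta|+|u|\big)+a^\lambda|\Pi|
\le C(1+k)^m\sqrt{E(t_i,\mathbf k)}
\end{equation}
\emph{for all $\mathbf k$ and all $t\ge t_i$.} The gauge is harmonic before horizon
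exit and synchronous after it, and $\Pi$ is gauge invariant. By Plancherel's theorem
the Sobolev norms of the perturbations are bounded for all future time, with a fixed
finite loss of derivatives. The factor $(1+k)^m$ allows temporary power-law growth
inside the horizon, as already occurs for dust in general relativity. We have not
optimized $m$.

These estimates do not imply positive energy. The mass term in (\ref{quadratic}) is
proportional to
\begin{equation}
2\pi_A\pi_A-\psi_{AB}\psi_{AB}+\tfrac12s^2-2s\chi_{00}.
\end{equation}
By (\ref{chi}), $\pi_A$ and $s$ are, up to nonzero factors, the momenta conjugate to
$\zeta_A$ and $\xi^0$. The Stueckelberg Hamiltonian is linear in $\xi^0$ and so is
unbounded below, in agreement with the spherical analysis of \cite{KNKT}. Estimate
(\ref{stable}) shows that this ghost produces no runaway solution of the classical
linear equations.

\section{Conclusion}\label{sec:4}

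We have shown that self-acceleration in Brane-Chern-Simons massive gravity does not
require spatial curvature. The Stueckelberg fields (\ref{solution}) give a regular,
flat and homogeneous Universe in which the graviton mass acts exactly as a
cosmological constant. The quadratic mass term is a Fierz-Pauli term on timelike
leaves, and so all five polarizations are dynamical. On an open set of parameters
their dispersion relations (\ref{dispersion}) are real and at most luminal, the linear
Cauchy problem is well posed, and perturbations of every wavelength remain bounded.
The same statements hold in dRGT massive gravity.

The results have definite limits. The Hamiltonian is unbounded below, and the three
additional polarizations have no restoring force normal to the leaves. We therefore
make no claim about nonlinear stability, vacuum decay or the quantum cutoff. The
initial time can be arbitrarily early, but (\ref{ell}) then requires a smaller $\ell$,
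so no fixed $\ell$ is covered all the way back to the big bang. We have also not
analysed perturbations on the constant-curvature branch of (\ref{scalar}).

Because the linear theory is well posed, its predictions can now be computed. They
depend on the direction of the $x$ axis, so the statistical anisotropy of structure and
of gravitational waves is a natural subject for further work.

\end{document}
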